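# The generalized Clapeyron theorem from one Taylor expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized Clapeyron theorem of Grabovsky and Truskinovsky expresses the energy of an extremal of a scale-free functional as a boundary integral, corrected by an integral over the surface where the gradient jumps. We prove it by comparing the extremal with its own dilate in a first-order Taylor expansion. The proof uses no Noether formula, no balance law for the Eshelby tensor and no second derivatives. It never differentiates the energy density in $x$, so it gives the theorem under weaker hypotheses.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain, let $y:\overline\Omega\to\mathbb R^m$ be Lipschitz, and put $F=\nabla y$. Given an energy density $W(x,y,F)$, write
$$
w=W,\qquad b=W_y,\qquad P=W_F,\qquad P^*=wI-F^TP,
$$
all evaluated at $(x,y(x),F(x))$. Thus $P$ is the Piola stress and $P^*$ is the Eshelby tensor. The map $y$ is an *extremal* if
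$$
\int_\Omega (b\cdot\psi+P:\nabla\psi)\,dx=0\qquad\text{for all }\psi\in C^1_c(\Omega;\mathbb R^m).\tag{1}
$$
The density is *scale-free* if, whenever both sides are defined,
$$
W(tx,ty,F)=W(x,y,F)\qquad(t>0).\tag{2}
$$

The gradient may jump across a surface $\Sigma$. To allow edges and junctions of $\Sigma$, and point singularities of $W$, we fix a relatively closed set $N\subset\Omega$ with $\mathcal H^{n-1}(N)=0$. We take $\Sigma$ to be an embedded $C^1$ hypersurface of finite area that is a relatively closed subset of $\Omega\setminus N$. It may be disconnected and may extend to $\partial\Omega$. Put $U=\Omega\setminus(\Sigma\cup N)$.

A function on $U$ is *piecewise continuous* if it is bounded and continuous, has a limit from each side at every point of $\Sigma$, and has a limit at almost every point of $\partial\Omega$. The unit normal $\nu$ points outward on $\partial\Omega$, and from the $-$ side to the $+$ side on $\Sigma$. We write $[\![f]\!]=f_+-f_-$.

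**Theorem.** *Let $y$ be an extremal of a scale-free density $W$. Assume that:*

1. *$W$, $W_y$ and $W_F$ are continuous on an open set containing $(x,y(x),F(x))$ for every $x\in U$;*
2. *$F$ is locally Lipschitz in $U$;*
3. *$F$, $w$ and $P$ are piecewise continuous, and $b$ is integrable.*

*Then $p^*=[\![w]\!]-P_\pm:[\![F]\!]$ is the same for both signs, and*
$$
n\int_\Omega w\,dx=\int_{\partial\Omega}(P\nu\cdot y+P^*\nu\cdot x)\,dS-\int_\Sigma p^*\,x\cdot\nu\,dS.\tag{3}
$$
*In particular, if $y$ is stationary, that is, $p^*=0$, then*
$$
\int_\Omega w\,dx=\frac1n\int_{\partial\Omega}(P\nu\cdot y+P^*\nu\cdot x)\,dS.\tag{4}
$$

This contains the generalized Clapeyron theorem [1, Theorem 4.1]. There $y\in C^2(\overline\Omega\setminus\Sigma)$, the gradient has a jump discontinuity across a smooth surface $\Sigma$, and $W$ is $C^1$ near the closed range of $(x,y,F)$. Hypotheses 1 and 2 are then immediate. Hypothesis 3 holds because $w$, $b$ and $P$ are continuous functions of $(x,y,F)$ on a compact set.

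## 2. Previous proofs and what is new

**The smooth case.** For smooth equilibria in three-dimensional elasticity, (4) is due to Eshelby [4] and, independently, Green [5]. See also Chadwick [6], Knops and Stuart [7], and Hill [8]. In local form it says that
$$
J=P^Ty+(P^*)^Tx=wx+P^T(y-Fx)\tag{5}
$$
has divergence $nw$. When $W$ and $y$ are $C^2$, this can be checked by differentiating $J$. It is an identity of Pohozaev and Pucci–Serrin type [9, 10].

**The full theorem.** The statement with jumps, arbitrary dimensions and a scale-free $C^1$ density $W(x,y,F)$ is due to Grabovsky and Truskinovsky [1]. Their proof has four parts.

- (a) They derive the first variation of the energy under an arbitrary deformation of $(x,y)$-space.
- (b) They construct deformations that preserve the graph of $y$, and deduce a distributional Noether identity [1, Theorem 2.1]. It gives a second field equation, $\operatorname{div}P^*=W_x$, away from $\Sigma$.
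- (c) They integrate both field equations by parts and use the jump relations to obtain a generalized Noether formula [1, Theorem 2.7].
- (d) They compute the variation under dilations a second way and apply Euler's relation $W_x\cdot x+W_y\cdot y=0$.

Their two 2026 papers keep the route through Noether's formula. The result appears in [2, Theorem 3.5] for $W=W(F)$ with jumps, and in [3, Theorem 3.3] under the name Clapeyron–Eshelby theorem. I know of no simpler published proof of the full statement.

**What is new.** Step 1 below replaces (a), (b) and (d) by one first-order Taylor expansion and one linear change of variables. Of (c), only the jump of the scalar $J\cdot\nu$ remains.

The table compares this proof with [1]. It also includes the proof one could assemble by differentiating $J$ on each side of $\Sigma$, as in the smooth case.

| Ingredient | [1] | Differentiating $J$ | Here |
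|---|---|---|---|
| Variation under general deformations of $(x,y)$-space | yes | no | no |
| Noether's identity and $\operatorname{div}P^*=W_x$ | yes | no | no |
| The derivative $W_x$ and Euler's relation | yes | yes | no |
| Second derivatives of $y$ | yes | yes | no |
| Gauss's formula and the two classical jump relations | yes | yes | yes |

The omitted steps are not present in disguise, since $W_x$ need not exist under our hypotheses. For example, let $\vartheta$ be the polar angle about the $x_3$-axis in $\mathbb R^3$, and let $c$ be periodic, continuous and nowhere differentiable. The theorem applies to $W=c(\vartheta)|F|^2$ and its extremal $y=x_3$, with $N$ the part of the axis in $\Omega$.

The field $J$ and the jump relations are classical. So is the idea of rescaling a solution, as in Derrick [11]. Difference quotients are standard test functions, and translational ones have been used to prove Pohozaev identities, for example in [12]. I do not claim to shorten the few-line computation for smooth $W(F)$ and smooth $y$. The contribution is a proof of the whole theorem at about that length, from fewer ingredients.

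## 3. Proof

We use Gauss's formula in the following form. If $V$ is a piecewise continuous vector field whose distributional divergence in $U$ is an integrable function $g$, then
$$
\int_\Omega g\,dx=\int_{\partial\Omega}V\cdot\nu\,dS-\int_\Sigma[\![V]\!]\cdot\nu\,dS.\tag{6}
$$
This is the usual integration by parts on both sides of $\Sigma$, also used in [1, 2]. The appendix proves it for completeness.

**Step 1: $\operatorname{div}J=nw$ in $U$.** Put
$$
y_t(x)=t\,y(x/t),\qquad u=y-Fx,\qquad h=t-1.
$$
Fix $\varphi\in C_c^\infty(U)$. As $h\to0$, uniformly on the support of $\varphi$,
$$
y_t-y=hu+o(h),\qquad \nabla(y_t-y)=F(x/t)-F(x)=O(h).
$$
By (2), $W(x,y_t(x),\nabla y_t(x))=w(x/t)$. Expanding $W(x,\cdot,\cdot)$ to first order at $(y(x),F(x))$ therefore gives
$$
w(x/t)-w(x)=b\cdot(y_t-y)+P:\nabla(y_t-y)+o(h).\tag{7}
$$
The error is uniform because $W_y$ and $W_F$ are uniformly continuous on compact sets.

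Multiply (7) by $\varphi$ and integrate. On the left, substitute $x\mapsto tx$ in the first term. On the right, use (1) with $\psi=\varphi\,(y_t-y)$. The result is
$$
\int\big(t^n\varphi(tx)-\varphi(x)\big)\,w\,dx=-\int P^T(y_t-y)\cdot\nabla\varphi\,dx+o(h).
$$
Divide by $h$ and let $h\to0$:
$$
\int(n\varphi+x\cdot\nabla\varphi)\,w\,dx=-\int P^Tu\cdot\nabla\varphi\,dx.
$$
Since $J=wx+P^Tu$, this says that $\operatorname{div}J=nw$ in $U$.

**Step 2: $[\![J]\!]\cdot\nu=p^*\,x\cdot\nu$ on $\Sigma$.** For $\psi\in C_c^\infty(\Omega;\mathbb R^m)$, equation (1) shows that $P^T\psi$ has divergence $b\cdot\psi+P:\nabla\psi$, and that this divergence has integral zero. By (6), $\int_\Sigma[\![P]\!]\nu\cdot\psi\,dS=0$ for all such $\psi$. Hence $P\nu$ is the same on both sides of $\Sigma$.

Since $y$ is continuous across $\Sigma$ and $C^1$ up to $\Sigma$ from each side, its tangential derivatives from the two sides agree. Hence $[\![F]\!]=a\otimes\nu$, where $a=[\![F]\!]\nu$.

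It follows that $P_\pm:[\![F]\!]=P\nu\cdot a$ for both signs, and that $[\![u]\!]=-(x\cdot\nu)\,a$. Therefore
$$
[\![J]\!]\cdot\nu=[\![w]\!]\,x\cdot\nu+P\nu\cdot[\![u]\!]
=\big([\![w]\!]-P\nu\cdot a\big)\,x\cdot\nu=p^*\,x\cdot\nu.
$$

**Conclusion.** By (5), $J\cdot\nu=P\nu\cdot y+P^*\nu\cdot x$ on $\partial\Omega$. So (6) with $V=J$ is (3), and (4) is the case $p^*=0$. ∎

## 4. Complements

Nothing in this section is needed for the theorem. The first two items cover companion statements in [1]. The third records what Step 1 gives when $F$ has no regularity.

**Densities that are not scale-free.** Drop (2), and suppose that $W$ is $C^1$ and that $q=W_x\cdot x+b\cdot y$ is integrable. In Step 1 we now have
$$
W(x,y_t,\nabla y_t)=w(x/t)+hq(x)+o(h).
$$
The same lines give $\operatorname{div}J=nw+q$. So (3) holds with $\int_\Omega q\,dx$ added on the left, which is the general relation [1, (4.3)].

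**Stationarity in the sense of distributions.** Let $W$ be scale-free and $C^1$ near the closed range of $(x,y,F)$. Let $y$ be any Lipschitz extremal for which $\operatorname{div}P^*=W_x$ in $\Omega$ is *assumed*, as in [1, Remark 2.8]. Then the classical trace computation (compare [6, 8]) applies without change. By the definition of the normal traces $P\nu$ and $P^*\nu$,
$$
\int_{\partial\Omega}(P\nu\cdot y+P^*\nu\cdot x)\,dS=\int_\Omega(q+P:F+\operatorname{tr}P^*)\,dx=n\int_\Omega w\,dx,
$$
because $q=0$ by (2) and $\operatorname{tr}P^*=nw-P:F$. So (4) holds under this definition of stationarity too.

**Arbitrary Lipschitz extremals.** Let $W$ be scale-free, Borel measurable, defined for all $x\ne0$ and all $(y,F)$, and $C^1$ in $(y,F)$. Let $y$ be any Lipschitz extremal for which $w$, $b$ and $P$ are bounded. The remainder in (7) is the Weierstrass-type excess
$$
R_t=W(x,y_t,\nabla y_t)-w-b\cdot(y_t-y)-P:\nabla(y_t-y).
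$$
Repeat Step 1 with $\varphi\in C_c^\infty(\Omega)$, keeping $R_t$ instead of estimating it. This is allowed because (1) extends by mollification to Lipschitz $\psi$ of compact support, and because $(y_t-y)/h\to u$ boundedly almost everywhere. We obtain
$$
nw-\operatorname{div}J=\lim_{t\to1}\frac{R_t}{t-1}\qquad\text{in }\mathcal D'(\Omega).\tag{8}
$$
This is analogous to the Duchon–Robert formula for the energy defect in fluids [13].

If $W$ is convex in $(y,F)$, then $R_t\ge0$. The limit in (8) is then nonnegative as $t\downarrow1$ and nonpositive as $t\uparrow1$. In that case $\operatorname{div}J=nw$ throughout $\Omega$, although $W$ is only measurable in $x$.

## Appendix: Gauss's formula

We show that for every $\varphi\in C_c^\infty(\mathbb R^n)$,
$$
\int_\Omega(\varphi g+V\cdot\nabla\varphi)\,dx=\int_{\partial\Omega}\varphi V\cdot\nu\,dS-\int_\Sigma\varphi[\![V]\!]\cdot\nu\,dS.\tag{9}
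$$
Taking $\varphi=1$ on $\overline\Omega$ gives (6).

For $\varphi$ supported in $U$, (9) is the definition of $g$. Once (9) is known for smooth functions with compact support in an open subset of $\Omega$, mollification extends it to Lipschitz functions with compact support in that subset.

For a Lipschitz graph $\Gamma=\{x_n=\gamma(x')\}$, put
$$
\theta_\varepsilon(x)=\min\Big\{1,\Big(\frac{x_n-\gamma(x')}{\varepsilon}-1\Big)^+\Big\}.
$$
Suppose $V$ has a limit $V_+$ from above almost everywhere on $\Gamma\cap\operatorname{supp}\varphi$. By dominated convergence,
$$
\int\varphi V\cdot\nabla\theta_\varepsilon\,dx
=\int_1^2\!\!\int(\varphi V)(x',\gamma(x')+\varepsilon s)\cdot(-\nabla\gamma,1)\,dx'\,ds
\longrightarrow\int_\Gamma\varphi V_+\cdot\nu_{\rm up}\,dS,\tag{10}
$$
where $\nu_{\rm up}$ is the upward unit normal.

*Near $\Sigma$.* Let $\varphi$ be supported in a small neighbourhood in which $\Sigma$ is a graph. Apply (9) to $\varphi\theta_\varepsilon$ and to its analogue below the graph, add, and use (10). This gives (9) for $\varphi$. By a partition of unity, (9) holds for all $\varphi\in C_c^\infty(\Omega\setminus N)$.

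*Near $N$.* If $n=1$, then $N$ is empty. Otherwise let $\varphi\in C_c^\infty(\Omega)$. Cover the compact set $N\cap\operatorname{supp}\varphi$ by finitely many open balls $B(x_i,r_i)$, centred in that set, with $\sum r_i^{n-1}<\delta$. The function
$$
\eta_\delta(x)=\min\big\{1,\ \min_i\,(|x-x_i|/r_i-1)^+\big\}
$$
vanishes on these balls, satisfies $\int|\nabla\eta_\delta|\,dx\le C_n\delta$, and tends to $1$ off $N$ as $\delta\to0$. Applying (9) to $\varphi\eta_\delta$ and letting $\delta\to0$ gives (9) for $\varphi$.

*Near $\partial\Omega$.* Let $\varphi$ be supported in a neighbourhood in which $\Omega$ is the region above a Lipschitz graph. Apply the preceding case to $\varphi\theta_\varepsilon$ and use (10), where now $\nu_{\rm up}=-\nu$. A partition of unity on $\overline\Omega$ completes the proof. ∎
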